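# A short proof that the two-sided Skorohod reflection trims a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schertzer proved that the $h$-trimming of the real tree coded by a function $f$ is coded by $f-\Lambda$, where $\Lambda$ is the Skorohod reflection of $f$ on $[0,h]$. We prove this in under a page, directly from the definitions. The two tree distances agree on the zero set of $\Lambda$, and this set parametrizes both trees.

## 1. The theorem

**Trees.** Let $C_0^+$ be the set of continuous functions $f:[0,\infty)\to[0,\infty)$ with compact support and $f(0)=0$. For a continuous function $f$, put

$$
m_f(s,t)=\min_{[s\wedge t,\,s\vee t]}f,\qquad d_f(s,t)=f(s)+f(t)-2m_f(s,t).
$$

The tree $\mathcal T_f$ coded by $f\in C_0^+$ is the quotient of $[0,\infty)$ by the pseudometric $d_f$; see [6]. Write $p_f$ for the quotient map. The root is $p_f(0)$, and the *height* of $p_f(t)$, its distance to the root, is $f(t)$. The point $p_f(s)$ is an ancestor of $p_f(t)$, written $p_f(s)\preceq p_f(t)$, when $m_f(s,t)=f(s)$.

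Fix $h>0$. The *$h$-trimming* of $\mathcal T_f$ is

$$
\operatorname{Tr}^h(\mathcal T_f)=\Big\{x\in\mathcal T_f:\ \sup_{y\succeq x}d_f(x,y)\ge h\Big\}.
$$

The supremum is attained, because $f\in C_0^+$ has a maximum on the closed set $\{t:m_f(s,t)=f(s)\}$. Thus $p_f(s)\in\operatorname{Tr}^h(\mathcal T_f)$ if and only if there is a time $t$ with

$$
m_f(s,t)=f(s)\quad\text{and}\quad f(t)\ge f(s)+h. \tag{1}
$$

In particular, if the trimming is nonempty, then $\max f\ge h$ and the trimming contains the root.

**Reflection.** The *two-sided Skorohod reflection* of $f$ is the function $\Lambda=f+c^0+c^h$ specified by the following conditions:

- $\Lambda$ takes values in $[0,h]$, and $c^0,c^h$ are continuous and vanish at $0$;
- $c^0$ is nondecreasing, and is constant on every interval on which $\Lambda\ne0$;
- $c^h$ is nonincreasing, and is constant on every interval on which $\Lambda\ne h$.

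There is exactly one such pair $(c^0,c^h)$ [11, 5]. The *$h$-cut* of $f$ is

$$
f_h=f-\Lambda=-c^0-c^h .
$$

**Theorem** (Schertzer [10, Theorem 1.2]). *Let $f\in C_0^+$, and suppose that $\operatorname{Tr}^h(\mathcal T_f)$ is nonempty. Then $f_h\in C_0^+$, and there is a root-preserving isometry from $\mathcal T_{f_h}$ onto $\operatorname{Tr}^h(\mathcal T_f)$.*

## 2. Previous work and what is new

Trimming goes back to Kesten [4] and Neveu [7]. Evans, Pitman and Winter [2] developed it for real trees. Neveu and Pitman [8] related it to the $h$-extrema of a Brownian path.

Other codings of the trimmed tree are known. Picard [9, §2.1] observed that it is coded by a "flattened path", the height of the projection of $p_f(t)$ onto the trimmed tree. That path is defined from the trimmed tree and differs from $f_h$; see the example in Section 4. Duquesne and Shi [1] recently studied codings of trimmed trees by functions with slopes $\pm1$.

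The only previous proof of the theorem that I know is Schertzer's. The numbering and comparison here refer to the April 2014 arXiv version of [10]. That proof has four parts.

1. It establishes a restarting property of the reflection and a comparison with one-sided reflections (Lemmas 2.2 and 2.3).
2. It defines three sequences of times recursively from $f$. By induction it computes $\Lambda$ between them, and identifies two of the sequences with return and exit times of $\Lambda$ (Proposition 2.1).
3. It locates the leaves and branch points of both trees in terms of these times.
4. It builds an isometry between trees with finitely many leaves by gluing isometries of ancestral lines (Lemma 2.4).

**The contribution of this note is a proof that needs none of these four parts.** We show that the isometry is

$$
\Phi:\ p_{f_h}(t)\longmapsto p_f(t),\qquad t\in Z:=\{t:\Lambda(t)=0\}.
$$

In particular $\operatorname{Tr}^h(\mathcal T_f)=p_f(Z)$. In words, the trimmed tree is exactly the set of points visited while the reflected path is at $0$.

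Schertzer already compares $f$ and $f_h$ at finitely many special zeros of $\Lambda$. Using all the zeros at once removes the need to find the special ones, and also the need to extend the isometry from them.

The proof uses no induction, approximation or explicit formula for $\Lambda$. It does not use the finiteness of the set of leaves, or even the fact that $\mathcal T_f$ is a real tree. The only outside facts involved are those needed to state the theorem: $d_f$ is a pseudometric, and $\Lambda$ is well defined.

## 3. The proof

Write $g=f_h$. Then $f-h\le g\le f$ and $0\in Z=\{f=g\}$. Since $g=-c^0-c^h$ and $\Lambda$ is continuous, the definition of the reflection gives two rules.

> **(A)** If $f(t)\ne g(t)$, then $g$ is nondecreasing in a neighbourhood of $t$.
>
> **(B)** If $f(t)\ne g(t)+h$, then $g$ is nonincreasing in a neighbourhood of $t$.

**Step 1: the distances agree on $Z$.** Let $s\in Z$ and $t\ge s$. Let $r$ be the first time in $[s,t]$ at which $g$ equals $m_g(s,t)$. Then $r\in Z$: either $r=s$, or $g>g(r)$ on $[s,r)$ and (A) applies. Using $g\le f$, we get

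$$
m_f(s,t)\le f(r)=g(r)=m_g(s,t)\le m_f(s,t), \tag{2}
$$

so equality holds throughout.

Taking $s=0$ gives $g\ge0$. Hence $0\le g\le f$, and $g\in C_0^+$. Taking $s,t\in Z$ gives $d_g(s,t)=d_f(s,t)$. So $\Phi$ is a well-defined root-preserving isometry from $p_g(Z)$ onto $p_f(Z)$.

**Step 2: the ends of a superlevel interval.** Suppose $0<a\le g(t)$, and let $[u,v]$ be the connected component of $\{g\ge a\}$ containing $t$. Since $g\in C_0^+$, we have $0<u\le v<\infty$ and $g(u)=g(v)=a$. By maximality, $g$ takes values below $a$ arbitrarily close to the left of $u$ and to the right of $v$. Applying (B) at $u$ and (A) at $v$ gives

$$
f(u)=a+h,\qquad f(v)=a,\qquad\text{and}\quad f\ge g\ge a\ \text{ on }[u,v]. \tag{3}
$$

In particular $v\in Z$.

**Step 3: $Z$ parametrizes both trees.** It remains to prove three inclusions. All the sets involved contain their roots, so we need only consider points of positive height. Each inclusion follows from Step 2, with $a$ the height of the point.

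- **$\mathcal T_g\subset p_g(Z)$.** Given $t$, take $a=g(t)$. Then $d_g(t,v)=0$, so $p_g(t)=p_g(v)\in p_g(Z)$.

- **$p_f(Z)\subset\operatorname{Tr}^h(\mathcal T_f)$.** Given $t\in Z$, take $a=g(t)=f(t)$. By (3), $m_f(t,u)=f(t)$ and $f(u)=f(t)+h$. So $p_f(t)$ lies in the trimming, by (1).

- **$\operatorname{Tr}^h(\mathcal T_f)\subset p_f(Z)$.** Given $s,t$ satisfying (1), take $a=f(s)\le f(t)-h\le g(t)$. Then $f\ge a$ between $s$ and $t$ by (1), and between $t$ and $v$ by (3). Since $f(s)=f(v)=a$, we get $d_f(s,v)=0$. So $p_f(s)=p_f(v)\in p_f(Z)$.

Thus $\Phi$ is a root-preserving isometry from $\mathcal T_g$ onto $\operatorname{Tr}^h(\mathcal T_f)$. $\qquad\blacksquare$

## 4. Remarks

Nothing in this section is needed for the theorem.

**An example.** Let $h=1$ and $f(t)=(2-|t-2|)^+$. Then $g(t)=(t-1)^+$ on $[0,2]$, $g=1$ on $[2,3]$, and $g=f$ afterwards, so $Z=\{0\}\cup[3,\infty)$. For $0<a\le1$, the interval of Step 2 is $[1+a,\,4-a]$. Picard's flattened path is $\min(f,1)$, which differs from $g$ on $(0,2)$. The lag of $g$ behind $f$, expressed by (A) and (B), is the familiar behaviour of the play operator in hysteresis; see [3].

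**The isometry also preserves the planar order.** Let $x=p_g(t)$ be a point other than the root, and apply Step 2 with $a=g(t)$. Then $x=p_g(v)$ and $\Phi(x)=p_f(v)$. For every $w>v$, equation (2) and the maximality of $[u,v]$ give

$$
m_f(v,w)=m_g(v,w)<a.
$$

Hence $d_g(v,w)>0$ and $d_f(v,w)>0$. So $v$ is both the last visit of $p_g$ to $x$ and the last visit of $p_f$ to $\Phi(x)$. When neither of two points is an ancestor of the other, their left-to-right order is the order of their last visits. Therefore $\Phi$ preserves that order.

**Piecewise monotonicity.** The applications in [10] also use the piecewise monotonicity of $f_h$, obtained there as part of the inductive Proposition 2.1. This follows directly from (A) and (B).

Put $t_0=0$. Let $T_n$ be the first time after $t_{n-1}$ at which $\Lambda=h$. When $T_n$ is finite, let $s_n$ be the last zero of $\Lambda$ before $T_n$, and $t_n$ the first zero after it. Since $\Lambda=f-g$ is continuous with compact support, $t_n$ is then finite, and uniform continuity shows that only finitely many $T_n$ are finite.

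We have $\Lambda<h$ on $[t_{n-1},s_n]$ and after the last $t_n$, so $g$ is nonincreasing there. We have $\Lambda>0$ on $(s_n,t_n)$, so $g$ is nondecreasing on $[s_n,t_n]$.
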